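\documentclass[a4paper,11pt]{article}
\usepackage[DIV=12]{typearea}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[sc]{mathpazo}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\Lin}{\mathcal L}
\newcommand{\Lsa}{\mathcal L^{\mathrm{sa}}}
\newcommand{\En}{\mathcal E}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dup}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm d}

\title{Dynamic Inverse Wave Problems:\\ A Short Proof of Differentiability and Ill-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
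\maketitle

\begin{abstract}
We consider the map that sends the time-dependent operators in a second-order hyperbolic evolution equation to its solution. Gerken showed that this map is Fréchet-differentiable with a locally Lipschitz continuous derivative, and that its inversion is locally ill-posed everywhere. We give a short proof of these results, with the same function spaces and data. Both follow from one bound for the operator in a Lippmann--Schwinger equation. The proof includes the existence, uniqueness and regularity theory behind this bound, which we obtain from a single energy inequality.
\end{abstract}

\section{Introduction}

Suppose that a wave $u$ travels through a medium which changes in time, for instance according to
\begin{equation*}
  (\rho(t,x)u')'-\divv(a(t,x)\nabla u)=f,
\end{equation*}
and that $\rho$ or $a$ is to be recovered from $u$. Before applying a Newton-type method one needs to know whether $u$ depends differentiably on the coefficients, and whether the reconstruction is stable.

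For static coefficients such questions were studied by Stolk~\cite{Sto00}, by Blazek, Stolk and Symes~\cite{BSS13}, and by Kirsch and Rieder~\cite{KR14,KR16,KR19}. A time-dependent potential was treated in~\cite{GL17}. Gerken~\cite{Ger19a} (see also the thesis~\cite{Ger19b}) answered both questions for the equation
\begin{equation*}
  (C(t)u'(t))'+B(t)u'(t)+(A(t)+Q(t))u(t)=f(t),
\end{equation*}
in which all four operators are unknown. The main results there state that $S\colon(A,B,C,Q)\mapsto u$ is Fréchet-differentiable with a locally Lipschitz continuous derivative \cite[Theorem~2.6, Corollary~2.8]{Ger19a}, and that the identification of each operator is locally ill-posed \cite[Theorem~2.13]{Ger19a}. They are Theorems~\ref{thm:frechet} and~\ref{thm:illposed} below.

The only proof in this generality that we know of has three parts. The first is the regularity theorem of Gerken and Grützner~\cite{GG18}, who solve auxiliary integro-differential equations and identify their solutions with the time derivatives of $u$. The second passes from Lipschitz continuity of $S$ to the four partial derivatives, then to their Lipschitz continuity, and finally to the total derivative. The third derives ill-posedness from four convergence criteria and from sequences of rank-one operators.

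Our argument shortens each part. We estimate the highest time derivative directly on the Galerkin approximations of the original equation, so that there are no auxiliary problems to solve. We then use the linearity of the equation in $p=(A,B,C,Q)$ to write
\begin{equation*}
  S(p+h)=S(p)+K_{p,h}S(p+h),
\end{equation*}
where $K_{p,h}$ loses at most one time derivative and has norm $O(\sqrt\tau\,\norm h)$ if $h$ acts only during the last $\tau$ units of time. Inserting this identity into itself gives the total derivative with a uniformly quadratic remainder. Lipschitz continuity of the derivative is a formal consequence and needs no further use of the equation. Letting $\tau\to0$ with $\norm h$ fixed gives ill-posedness.

The individual devices are known. Differentiating Galerkin equations is a textbook method \cite[Section~7.2.3]{Eva10}. For data that vanish to sufficiently high order at $t=0$ the regularity statement goes back to Lions~\cite{Lio61}, as discussed in~\cite{GG18}. Our uniqueness proof is a variant of the classical test with a time primitive \cite[Chapter~3, Section~8]{LM72}. Iterating a Lippmann--Schwinger equation is the Born expansion, which is discussed for the static acoustic problem in~\cite{KR14}. The step from the remainder to the derivative is an instance of the converse of Taylor's theorem~\cite{AR67}. Perturbations with shrinking support were used in space in~\cite{KR16}, and in time for the examples in \cite[Sections~3 and~4]{Ger19a}. Our contribution is the shorter route through these ideas. None of the cited results is assumed: we use only calculus in Bochner spaces, linear ordinary differential equations, Grönwall's lemma and weak compactness in Hilbert spaces.

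Section~\ref{sec:abstract} constructs the forward operator and proves its differentiability (Section~\ref{sec:frechet}) and the ill-posedness (Section~\ref{sec:illposed}). Sections~\ref{sec:elastic} and~\ref{sec:maxwell} transfer both results to the two examples of~\cite{Ger19a}. The adjoint and the compactness of the linearization, which are also studied there, are not revisited.

\section{The Abstract Inverse Problem}\label{sec:abstract}

Let $V\subset H\subset V^*$ be a Gelfand triple of nonzero, real, separable Hilbert spaces with $\norm\cdot_H\le\norm\cdot_V$. The embedding need not be compact. We write $(\cdot,\cdot)$ for the inner product of $H$ and $\dup\cdot\cdot$ for the pairing of $V^*$ and $V$. Spaces of bounded operators are denoted by $\Lin$, and their self-adjoint parts by $\Lsa$. Let $I=(0,T)$ with $0<T<\infty$. Operators act pointwise in time, $(Av)(t)=A(t)v(t)$. The norm of $W^{m,\infty}$ is $\max_{i\le m}\norm{v^{(i)}}_{L^\infty}$, and products and intersections of such spaces carry the maximum norm.

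For an integer $k\ge0$ and $k_1=\max\{k,1\}$ we use the spaces of~\cite{Ger19a},
\begin{align*}
  X^{(k)}&=W^{k+1,\infty}(I;\Lsa(V,V^*))\times W^{k_1,\infty}(I;\Lin(H))\\
  &\qquad\times W^{k+1,\infty}(I;\Lsa(H))\times W^{k_1,\infty}(I;\Lin(V,H)),\\
  Y^{(k)}&=W^{k,\infty}(I;V)\cap W^{k+1,\infty}(I;H).
\end{align*}
We also set $Z^{(0)}=Y^{(0)}$ and $Z^{(k)}=\{v\in Y^{(k)}\mid v(0)=\dots=v^{(k)}(0)=0\}$ for $k\ge1$. Fix $a_0,c_0>0$. The domain $D^{(k)}$ consists of those $p=(A,B,C,Q)\in X^{(k)}$ for which there is an $\varepsilon>0$ with
\begin{equation*}
  \dup{A(t)\psi}\psi\ge(a_0+\varepsilon)\norm\psi_V^2,\qquad
  (C(t)\psi,\psi)\ge(c_0+\varepsilon)\norm\psi_H^2\qquad(t\in I,\ \psi\in V).
\end{equation*}
It is open, since it contains the open ball of radius $\varepsilon$ around such a $p$. The direct problem is to find $u\in L^2(I;V)\cap H^1(I;H)$ with $Cu'\in H^1(I;V^*)$ and
\begin{equation}\label{eq:problem}
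  L_pu:=(Cu')'+Bu'+(A+Q)u=f,\qquad u(0)=u_0,\quad(Cu')(0)=u_1.
\end{equation}
Equivalently, $u(0)=u_0$ and, for almost all $t$,
\begin{equation}\label{eq:integrated}
  C(t)u'(t)+\int_0^t\big(Bu'+(A+Q)u-f\big)\dd s=u_1\quad\text{in }V^*.
\end{equation}

We call the data \emph{admissible of order $k$} if $f=g+G$ with $g\in H^k(I;H)$, $G\in H^{k+1}(I;V^*)$, and
\begin{itemize}
  \item for $k=0$: $u_0\in V$ and $z:=u_1\in H$;
  \item for $k\ge1$: $u_0=u_1=0$, $f^{(j)}(0)=0$ for $0\le j\le k-2$, and $z:=f^{(k-1)}(0)\in H$.
\end{itemize}
The hypotheses of~\cite{Ger19a} are the cases $g=0$ and $G=0$. Throughout, $\Lambda$ denotes a constant, not always the same, that depends only on $k,T,a_0,c_0$ and an upper bound for $\norm p_{X^{(k)}}$.

We begin with an estimate for functions that have one derivative to spare. The subspace $U$ will be either $V$ or a Galerkin space.

\begin{lemma}\label{lem:energy}
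Let $p\in D^{(k)}$, $g\in H^k(I;H)$, $G\in H^{k+1}(I;V^*)$, and let $U\subset V$ be a closed subspace. Suppose that $u\in H^{k+1}(I;U)\cap H^{k+2}(I;H)$ satisfies $\dup{L_pu-g-G}\psi=0$ for all $\psi\in U$. Then $e=\sum_{j=0}^k\norm{u^{(j)}}_V^2+\norm{u^{(k+1)}}_H^2$ satisfies
\begin{equation*}
  e(t)\le\Lambda\Big(e(0)+\norm{G^{(k)}(0)}_{V^*}^2+\int_0^t\big(\norm{g^{(k)}}_H^2+\norm{G^{(k+1)}}_{V^*}^2\big)\dd s\Big),\qquad t\in I.
\end{equation*}
\end{lemma}

\begin{proof}
Put $w=u^{(k)}$ and $d=\norm{g^{(k)}}_H^2+\norm{G^{(k+1)}}_{V^*}^2$. Differentiating the equation $k$ times gives $\dup{Cw''+Aw-\Phi}\psi=(\varphi,\psi)$ for almost all $t$ and all $\psi\in U$, where
\begin{align*}
  \varphi&=g^{(k)}-(Bu'+Qu)^{(k)}-\sum_{j=1}^{k+1}\binom{k+1}jC^{(j)}u^{(k+2-j)},\\
  \Phi&=G^{(k)}-\sum_{j=1}^k\binom kjA^{(j)}u^{(k-j)}.
\end{align*}
Since $\Phi$ contains at most $k$ derivatives of $A$ and $k-1$ derivatives of $u$, it can be differentiated once more, and $\norm\varphi_H^2+\norm{\Phi'}_{V^*}^2\le\Lambda(e+d)$. Consider the absolutely continuous function
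\begin{equation*}
  \En=(Cw',w')+\dup{Aw-2\Phi}w+\frac3{a_0}\norm\Phi_{V^*}^2+\sum_{j<k}\norm{u^{(j)}}_V^2.
\end{equation*}
Coercivity and $2|\dup\Phi w|\le\frac{a_0}2\norm w_V^2+\frac2{a_0}\norm\Phi_{V^*}^2$ show that $\Lambda^{-1}\En\le e+\norm\Phi_{V^*}^2\le\Lambda\En$. By the symmetry of $A$ and $C$ and the differentiated equation with $\psi=w'(t)$,
\begin{align*}
  \En'&=(C'w'+2\varphi,w')+\dup{A'w-2\Phi'}w+\frac6{a_0}(\Phi',\Phi)_{V^*}+2\sum_{j<k}(u^{(j+1)},u^{(j)})_V\\
  &\le\Lambda(\En+d).
\end{align*}
As $\En(0)\le\Lambda(e(0)+\norm{G^{(k)}(0)}_{V^*}^2)$, Grönwall's lemma gives the claim.
\end{proof}

This one inequality yields uniqueness, existence and regularity.

\begin{theorem}\label{thm:direct}
For $p\in D^{(k)}$ and data that are admissible of order $k$, problem~\eqref{eq:problem} has exactly one solution $u$. It belongs to $Z^{(k)}$, and
\begin{equation}\label{eq:bound}
  \norm u_{Y^{(k)}}\le\Lambda\big(\norm{u_0}_V+\norm z_H+\norm g_{H^k(I;H)}+\norm G_{H^{k+1}(I;V^*)}\big).
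\end{equation}
\end{theorem}

\begin{proof}
\emph{Uniqueness.} Let $u$ be a solution with zero data. Its primitive $w(t)=\int_0^tu\dd s$ lies in $H^1(I;V)\cap H^2(I;H)$, and $w(0)=w'(0)=0$. Integration by parts in~\eqref{eq:integrated} gives
\begin{equation*}
  L_pw=C'w'+\int_0^t\big(B'w'+(A'+Q')w\big)\dd s.
\end{equation*}
Apply Lemma~\ref{lem:energy} to $w$ with $k=0$ and $U=V$, taking the two terms on the right as $g$ and $G$. For $e=\norm w_V^2+\norm{w'}_H^2$ we obtain $e(t)\le\Lambda\int_0^te\dd s$. Hence $w=0$ and $u=0$.

\emph{Existence and regularity.} Choose finite-dimensional spaces $V_1\subset V_2\subset\dots$ whose union is dense in $V$. Let $v_n\colon[0,T]\to V_n$ solve
\begin{equation}\label{eq:galerkin}
  \dup{L_pv_n-f}\psi=0,\qquad(C(0)v_n'(0)-u_1,\psi)=0\qquad(\psi\in V_n),
\end{equation}
where $v_n(0)$ is the $V$-orthogonal projection of $u_0$ onto $V_n$. Because $C$ is coercive, this linear ordinary differential equation can be solved for $v_n''$. Its coefficients are then in $W^{k,\infty}$ and its right-hand side is in $H^k$, so $v_n$ exists and lies in $H^{k+2}(I;V_n)$.

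If $k\ge1$, then $v_n(0)=v_n'(0)=0$. Whenever $j\le k-1$ and $v_n,\dots,v_n^{(j+1)}$ vanish at $0$, the $j$-th derivative of~\eqref{eq:galerkin} at $0$ reads $(C(0)v_n^{(j+2)}(0),\psi)=\dup{f^{(j)}(0)}\psi$. Taking $j=0,\dots,k-1$ in turn, we find $v_n(0)=\dots=v_n^{(k)}(0)=0$ and
\begin{equation*}
  (C(0)v_n^{(k+1)}(0),\psi)=(z,\psi)\qquad(\psi\in V_n).
\end{equation*}
The last identity also holds for $k=0$, and it implies $\norm{v_n^{(k+1)}(0)}_H\le\norm z_H/c_0$. Thus Lemma~\ref{lem:energy} with $U=V_n$ shows that every $v_n$ satisfies~\eqref{eq:bound}.

A subsequence therefore converges weakly to some $u$ in the Hilbert space $H^k(I;V)\cap H^{k+1}(I;H)$. The functions in $Z^{(k)}$ that satisfy~\eqref{eq:bound} form a closed convex subset of this space, so $u$ is one of them. Moreover, $u(0)=\lim v_n(0)=u_0$. For $\psi\in V_m$ and $n\ge m$, the function $v_n$ satisfies~\eqref{eq:integrated} tested with $\psi$. This identity passes to the weak limit in $L^2(I)$, and by density $u$ satisfies~\eqref{eq:integrated}.
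\end{proof}

For the rest of the article we fix $k\ge0$ and data that are admissible of order $k$. The forward operator $S\colon D^{(k)}\to Z^{(k)}\subset Y^{(k)}$, $p\mapsto u$, is then well-defined and bounded on bounded sets.

\subsection{Fréchet-Differentiability}\label{sec:frechet}

The expression $L_h$ makes sense for every $h=(\bar A,\bar B,\bar C,\bar Q)\in X^{(k)}$, and $L_{p+h}=L_p+L_h$. A perturbation $h$ will cost $\ell=1$ time derivative in general, and $\ell=0$ derivatives if it is of lower order. To treat both cases together we put
\begin{equation*}
  X_1^{(k)}=X^{(k)},\qquad X_0^{(k)}=\{h\in X^{(k)}\mid\bar A=0,\ \bar C=0\}.
\end{equation*}
In the next lemma the choice $\tau=T$ imposes no condition on $h$. Smaller $\tau$ will be used in Section~\ref{sec:illposed}.

\begin{lemma}\label{lem:K}
Let $\ell\in\{0,1\}$, $\ell\le j\le k$ and $p\in D^{(k)}$. Let $h\in X_\ell^{(k)}$ vanish on $(0,T-\tau)$, where $0<\tau\le T$. For every $v\in Z^{(j)}$ the equation $L_pw=-L_hv$ with zero initial values has a unique solution $w=:K_{p,h}v$. It belongs to $Z^{(j-\ell)}$, is bilinear in $(h,v)$, and satisfies
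\begin{equation}\label{eq:K}
  \norm{K_{p,h}v}_{Y^{(j-\ell)}}\le\Lambda\sqrt\tau\,\norm h_{X^{(k)}}\norm v_{Y^{(j)}}.
\end{equation}
If $p+h\in D^{(k)}$, then
\begin{equation}\label{eq:LS}
  S(p+h)=S(p)+K_{p,h}S(p+h).
\end{equation}
\end{lemma}

\begin{proof}
Put $m=j-\ell$ and write $L_hv=g_h+G_h$ with $g_h=(\bar Cv')'+\bar Bv'+\bar Qv$ and $G_h=\bar Av$. Since $\bar A$ and $\bar C$ occur only if $m=j-1$, the Leibniz rule gives
\begin{equation*}
  \norm{g_h}_{W^{m,\infty}(I;H)}+\norm{G_h}_{W^{m+1,\infty}(I;V^*)}\le\Lambda\norm h_{X^{(k)}}\norm v_{Y^{(j)}}.
\end{equation*}
Both functions vanish on $(0,T-\tau)$, so passing to the norms of $H^m(I;H)$ and $H^{m+1}(I;V^*)$ gains the factor $\sqrt\tau$. The derivatives of $L_hv$ of order less than $m$ involve only $v,\dots,v^{(j)}$ and hence vanish at $0$. Thus $-L_hv$ with zero initial values is admissible of order $m$ with $z=0$. Theorem~\ref{thm:direct} provides $w$ and~\eqref{eq:K}, and bilinearity follows from uniqueness.

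Now let $v=S(p+h)$, so that $L_pv=f-L_hv$ and $v(0)=u_0$. We also have $(Cv')(0)=u_1$: for $\ell=0$ the operator $C$ is unperturbed, and for $\ell=1$ we have $k\ge1$ and $v'(0)=0=u_1$. Therefore $v-S(p)$ solves the problem that defines $K_{p,h}v$.
\end{proof}

The first main result follows by using~\eqref{eq:LS} twice.

\begin{theorem}\label{thm:frechet}\hfill
\begin{enumerate}[(i)]
  \item For $k\ge0$ the map $S\colon D^{(k)}\to Y^{(k)}$ is Fréchet-differentiable with respect to $(B,Q)$.
  \item For $k\ge2$ the map $S\colon D^{(k)}\to Y^{(k-2)}$ is Fréchet-differentiable, and its derivative $\partial S\colon D^{(k)}\to\Lin(X^{(k)},Y^{(k-2)})$ is locally Lipschitz continuous.
\end{enumerate}
In both cases the derivative at $p$ in the direction $h$ is the unique solution $u_h$ of
\begin{equation*}
  L_pu_h=-(\bar Cu')'-\bar Bu'-(\bar A+\bar Q)u,\qquad u_h(0)=(Cu_h')(0)=0,
\end{equation*}
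where $u=S(p)$, and $\bar A=0$, $\bar C=0$ in case~(i).
\end{theorem}

\begin{proof}
Take $\ell=0$ for (i) and $\ell=1$ for (ii). By~\eqref{eq:K}, the map $J_p\colon h\mapsto u_h=K_{p,h}S(p)$ is linear and bounded from $X_\ell^{(k)}$ to $Y^{(k-\ell)}$. Fix an open ball in $D^{(k)}$, say of radius $3\delta$. If $p$ and $q=p+h$ lie in this ball and $h\in X_\ell^{(k)}$, then~\eqref{eq:LS} gives
\begin{equation*}
  R(p,q):=S(q)-S(p)-J_ph=K_{p,h}\big(S(q)-S(p)\big)=K_{p,h}^2S(q).
\end{equation*}
Since $S$ is bounded on the ball, two applications of~\eqref{eq:K} yield
\begin{equation}\label{eq:remainder}
  \norm{R(p,q)}_{Y^{(k-2\ell)}}\le\Gamma\norm{q-p}_{X^{(k)}}^2
\end{equation}
with $\Gamma$ independent of $p$ and $q$. This proves both differentiability statements.

For the Lipschitz continuity in (ii), let $p\ne q$ lie in the concentric ball of radius $\delta$, and let $h\in X^{(k)}$ be arbitrary with $\norm h=\norm{q-p}$. Then $q+h$ lies in the larger ball, and by the definition of $R$,
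\begin{equation*}
  (J_q-J_p)h=R(p,q+h)-R(p,q)-R(q,q+h).
\end{equation*}
By~\eqref{eq:remainder} the right-hand side has norm at most $(4+1+1)\Gamma\norm h^2$. Hence $\norm{J_q-J_p}\le6\Gamma\norm{q-p}$ in $\Lin(X^{(k)},Y^{(k-2)})$.
\end{proof}

\subsection{Ill-posedness}\label{sec:illposed}

An equation $F(x)=y$ is \emph{locally ill-posed} at $x$ if every neighborhood of $x$ in the domain of $F$ contains a sequence with $F(x_n)\to F(x)$ but $x_n\not\to x$, see~\cite{HS98}. The factor $\sqrt\tau$ in~\eqref{eq:K} tells us how to find such sequences: we switch on a perturbation shortly before the final time.

\begin{theorem}\label{thm:illposed}
The following problems are locally ill-posed at every $p\in D^{(k)}$, the other three operators being held fixed:
\begin{enumerate}[(i)]
  \item for $k\ge0$, the identification of $B$ or of $Q$ from $S(p)\in Y^{(k)}$;
  \item for $k\ge1$, the identification of $A$ or of $C$ from $S(p)\in Y^{(k-1)}$.
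\end{enumerate}
\end{theorem}

\begin{proof}
Again take $\ell=0$ for (i) and $\ell=1$ for (ii). The unknown ranges over a factor $W^{m,\infty}(I;\mathcal M)$ of $X^{(k)}$. Choose $M\in\mathcal M$ of norm one. For $0<\tau\le\min\{1,T\}$ the function
\begin{equation}\label{eq:alpha}
  \alpha_\tau(t)=\frac1{m!}\max\{t-T+\tau,0\}^m
\end{equation}
vanishes on $(0,T-\tau)$ and has norm one in $W^{m,\infty}(I)$. Let $\delta>0$ be any radius for which the closed ball around $p$ lies in $D^{(k)}$. Let $h_\tau$ have the entry $\delta\alpha_\tau M$ in the place of the unknown and zeros elsewhere. Then $\norm{h_\tau}_{X^{(k)}}=\delta$ for all $\tau$, whereas~\eqref{eq:LS}, \eqref{eq:K} and the boundedness of $S$ on the ball give
\begin{equation*}
  \norm{S(p+h_\tau)-S(p)}_{Y^{(k-\ell)}}\le\Lambda\delta\sqrt\tau\,\norm{S(p+h_\tau)}_{Y^{(k)}}\to0\qquad(\tau\to0).\qedhere
\end{equation*}
\end{proof}

This completes the proof of the main results.

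\begin{remark}
It is observed in~\cite{Ger19a} that time-independent perturbations also exhibit the ill-posedness. If $\dim V=\infty$, this can be seen from~\eqref{eq:LS} as well. Interchanging $p$ and $p+h$ gives $S(p+h)-S(p)=K_{p+h,h}S(p)$. Let the only nonzero entry of $h$ be $\delta M_n$, where $\norm{M_n}=1$ and $M_n\to0$ strongly. For the fixed function $v=S(p)$, dominated convergence shows that $g_h$ and $G_h$ from the proof of Lemma~\ref{lem:K} tend to zero in $H^{k-\ell}(I;H)$ and $H^{k-\ell+1}(I;V^*)$, so~\eqref{eq:bound} gives the claim. With orthonormal sequences $(\phi_n)$ in $H$ and $(\psi_n)$ in $V$ we may take $M_n=(\cdot,\phi_n)\phi_n$ for $B$ and $C$, and $M_n=(\cdot,\psi_n)_V\phi_1$ for $Q$, following \cite[Lemma~2.12]{Ger19a}. For $A$ we take $\dup{M_nv}w=(v,\psi_n)_V(w,\psi_n)_V$. The choice $(\cdot,\phi_n)\phi_n$ made there does not work for $A$, because its norm in $\Lin(V,V^*)$ is $\norm{\phi_n}_{V^*}^2$, which tends to zero when $V\hookrightarrow H$ is compact.
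\end{remark}

\section{Application to Linear Elasticity}\label{sec:elastic}

Let $\Omega\subset\R^3$ be a bounded domain, $V=H_0^1(\Omega,\R^3)$ and $H=L^2(\Omega,\R^3)$. We take the Lamé parameters $\lambda,\mu$ and the density $\rho$ from $W=W^{k+1,\infty}(I;L^\infty(\Omega))$ and denote the symmetric gradient by $\varepsilon(v)$. The elastic wave equation is~\eqref{eq:problem} with $p=P(\lambda,\mu,\rho)=(A,0,C,0)$, where
\begin{equation*}
  \dup{A(t)v}w=\int_\Omega\big(2\mu(t)\,\varepsilon(v):\varepsilon(w)+\lambda(t)\divv v\divv w\big)\dd x,\qquad C(t)v=\rho(t)v.
\end{equation*}
The map $P\colon W^3\to X^{(k)}$ is linear and bounded, so $F=S\circ P$ is defined on the open set $P^{-1}(D^{(k)})$.

\begin{corollary}\label{cor:elastic}
For $k\ge2$ the map $F$ is Fréchet-differentiable into $Y^{(k-2)}$, with a locally Lipschitz continuous derivative. For $k\ge1$ the identification of each parameter from data in $Y^{(k-1)}$ is locally ill-posed everywhere.
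\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:frechet} and the chain rule. For the second, add $\delta\alpha_\tau$ from~\eqref{eq:alpha}, with $m=k+1$ and small $\delta$, to the parameter in question. The resulting change of $P$ is bounded in $X^{(k)}$ and vanishes on $(0,T-\tau)$. By Lemma~\ref{lem:K}, the change of $F$ is $O(\sqrt\tau)$ in $Y^{(k-1)}$.
\end{proof}

\section{Application to Electrodynamics}\label{sec:maxwell}

For the model $(\epsilon E')'+\curl(\mu^{-1}\curl E)=f$ we take $V=\{v\in H_0^1(\Omega,\R^3)\mid\divv v=0\}$ and let $H$ be its closure in $L^2(\Omega,\R^3)$. Here $P(\epsilon,\mu)=(A,0,C,0)$ is given by
\begin{equation*}
  \dup{A(t)v}w=\int_\Omega\mu(t)^{-1}\curl v\cdot\curl w\dd x,\qquad(C(t)v,w)=\int_\Omega\epsilon(t)\,v\cdot w\dd x
\end{equation*}
for $\epsilon,\mu\in W$ with $\operatorname{ess\,inf}\mu>0$.

\begin{corollary}
The conclusions of Corollary~\ref{cor:elastic} hold for $F=S\circ P$ on $P^{-1}(D^{(k)})$.
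\end{corollary}

\begin{proof}
Up to an equivalent norm, $W$ is a Banach algebra, so $\mu\mapsto\mu^{-1}$ is smooth. Thus $P$ is smooth, and in particular locally bounded. It also acts pointwise in time. The proof of Corollary~\ref{cor:elastic} uses only these properties.
\end{proof}

\begin{thebibliography}{Ger19b}

\bibitem[AR67]{AR67} R.~Abraham and J.~Robbin. \emph{Transversal Mappings and Flows}. Benjamin, 1967.

\bibitem[BSS13]{BSS13} K.~D.~Blazek, C.~C.~Stolk and W.~W.~Symes. A mathematical framework for inverse wave problems in heterogeneous media. \emph{Inverse Problems} 29 (2013). arXiv:1211.4656.

\bibitem[Eva10]{Eva10} L.~C.~Evans. \emph{Partial Differential Equations}. 2nd ed., American Mathematical Society, 2010.

\bibitem[Ger19a]{Ger19a} T.~Gerken. Dynamic inverse wave problems -- Part II: Operator identification and applications. arXiv:1901.10253. Statement numbers refer to the version of January 2019.

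\bibitem[Ger19b]{Ger19b} T.~Gerken. \emph{Dynamic Inverse Problems for Wave Phenomena}. Dissertation, Universität Bremen, 2019.

\bibitem[GG18]{GG18} T.~Gerken and S.~Grützner. Dynamic inverse wave problems -- Part I: Regularity for the direct problem. arXiv:1808.00804.

\bibitem[GL17]{GL17} T.~Gerken and A.~Lechleiter. Reconstruction of a time-dependent potential from wave measurements. \emph{Inverse Problems} 33 (2017). arXiv:1702.04120.

\bibitem[HS98]{HS98} B.~Hofmann and O.~Scherzer. Local ill-posedness and source conditions of operator equations in Hilbert spaces. \emph{Inverse Problems} 14 (1998).

\bibitem[KR14]{KR14} A.~Kirsch and A.~Rieder. On the linearization of operators related to the full waveform inversion in seismology. \emph{Math. Methods Appl. Sci.} 37 (2014).

\bibitem[KR16]{KR16} A.~Kirsch and A.~Rieder. Inverse problems for abstract evolution equations with applications in electrodynamics and elasticity. \emph{Inverse Problems} 32 (2016), 085001.

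\bibitem[KR19]{KR19} A.~Kirsch and A.~Rieder. Inverse problems for abstract evolution equations II: Higher order differentiability for viscoelasticity. CRC Preprint 2019/10, Karlsruhe Institute of Technology, 2019.

\bibitem[Lio61]{Lio61} J.-L.~Lions. \emph{Équations différentielles opérationnelles et problèmes aux limites}. Springer, 1961.

\bibitem[LM72]{LM72} J.-L.~Lions and E.~Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I. Springer, 1972.

\bibitem[Sto00]{Sto00} C.~C.~Stolk. \emph{On the Modeling and Inversion of Seismic Data}. PhD thesis, Universiteit Utrecht, 2000.

\end{thebibliography}

\end{document}
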